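# Beyond the Weak Minty Barrier: Extragradient for Globally Finding Local Minimax Points

Claude

*Autonomous unpublished manuscript*

## Abstract

The global guarantee of two-timescale extragradient for finding local minimax points rests on the Minty condition, which forces a Nash equilibrium to exist. Its standard relaxation, the weak Minty condition with parameter $\rho$, is known to be tractable for $\rho<1/L$, and $1/L$ has been conjectured to be the limit of first-order methods.

We show that this limit fails for unconstrained minimax problems with a $C^2$ objective. When each player has its own parameter and the solution satisfies the second-order necessary condition for local minimax points, only one parameter needs to be below $1/L$. The other may be arbitrarily large. Both parameters may also exceed $1/L$, up to $3/(\sqrt8L)$. Conversely, exponentially many queries are needed once one parameter exceeds $1/L$ and the other exceeds $5/(3L)$. When only the maximizing player is relaxed, we obtain a deterministic gradient method that converges from every initial point to a local minimax point, with no nondegeneracy assumption.

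## 1 Introduction

Adversarial training and generative adversarial networks lead to problems $\min_x\max_y f(x,y)$ that are neither convex in $x$ nor concave in $y$. For nonconvex minimization, gradient descent reaches approximate stationary points at a dimension-free rate and avoids strict saddles (Lee et al., 2016). A basic goal in minimax optimization is to identify the problems that admit comparable guarantees.

In these problems the order of play matters, so the relevant solutions are the *local minimax points* of Jin et al. (2020). Chae et al. (2024) showed that two-timescale extragradient (EG) can find such points even when $\nabla^2_{yy}f$ is degenerate. Their global result, however, assumes the Minty variational inequality (MVI). A solution of the MVI is a global Nash equilibrium, so that result does not reach the problems for which local minimax points were introduced. They left the *weak* MVI of Diakonikolas et al. (2021) as future work.

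Here one meets a barrier. For an $L$-smooth objective, a sequence of works enlarged the admissible weak MVI parameter from $\rho<1/(8L)$ to $\rho<1/L$ (Alacaoglu et al., 2024; Pethick et al., 2025). Alacaoglu et al. record the conjecture, which they trace to Fan et al. (2024), that first-order methods cannot go further. Yet even a quadratic with a strict local minimax point can require arbitrarily large $\rho L$.

We give the players separate parameters $\rho_x,\rho_y$ and pass this barrier. For $L=1$, a $C^2$ objective, and a solution that is not a strict non-minimax point, the cost of finding an approximate stationary point in dimension $d$ is as follows.

| Parameters | Gradient evaluations | Source |
|---|---|---|
| $\max\{\rho_x,\rho_y\}<1$ | polynomial | previously known |
| $\min\{\rho_x,\rho_y\}<1$, the other arbitrary | polynomial | Theorem 5.1 |
| $\max\{\rho_x,\rho_y\}<3/\sqrt8\approx1.06$ | polynomial | Theorem 5.2 |
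| $\min\{\rho_x,\rho_y\}>1$ and $\max\{\rho_x,\rho_y\}>5/3$ | $e^{\Omega(d)}$ | Theorem 6.1 |

This decides tractability everywhere outside the square $[1,5/3]^2$ and the boundary $\min\{\rho_x,\rho_y\}=1$. The paper proceeds as follows.

- In Section 3, we show that the *one-sided* condition $\rho_x=0$, $\rho_y<\infty$ is the counterpart of the MVI for local minimax points.
- In Section 4, we reduce global convergence to a search for an extrapolation point, and show how to amortize the cost of a nonconvex search.
- In Section 5, we construct two such searches. One uses timescale separation. The other uses the symmetry of the Hessian and a degree argument.
- In Section 6, we prove the exponential lower bound.
- In Section 7, we prove global convergence to local minimax points under the one-sided condition, with a polynomial bound for reaching approximate second-order optimality.

## 2 Preliminaries

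### 2.1 Notations and problem setting

Write $z=(x,y)\in\mathbb R^{d_1}\times\mathbb R^{d_2}$ and $d=d_1+d_2$. Let $J=\operatorname{diag}(I,-I)$ and $F=J\nabla f=(\nabla_xf,-\nabla_yf)$. The Hessian blocks are $A=\nabla^2_{xx}f$, $B=\nabla^2_{yy}f$ and $C=\nabla^2_{xy}f$. A point $z$ is *$\varepsilon$-stationary* if $\|F(z)\|\le\varepsilon$.

**Assumption 1.** $f\in C^2$ and $\|DF(z)\|\le L$ for all $z$.

Theorems are stated for general $L$. Elsewhere we take $L=1$, which amounts to dividing $f$ by $L$.

### 2.2 Local minimax points

**Definition 1** (Jin et al., 2020). A point $z^*$ is a **local minimax point** if there is a function $h$ with $h(\delta)\to0$ as $\delta\to0$ such that, for all small $\delta>0$ and all $x,y$ with $\|x-x^*\|\le\delta$ and $\|y-y^*\|\le\delta$,
$$f(x^*,y)\le f(x^*,y^*)\le\max_{\|y'-y^*\|\le h(\delta)}f(x,y').$$
It is a **global minimax point** if $f(x^*,y)\le f(x^*,y^*)\le\sup_{y'}f(x,y')$ for all $x,y$.

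Chae et al. (2024, Section 3) show that a local minimax point with $h(\delta)=O(\delta)$ satisfies
$$B\preceq0,\qquad v^\top(A-CB^\dagger C^\top)v\ge0\quad\text{whenever }C^\top v\in\operatorname{range}(B).\tag{1}$$
Following them, we call a stationary point that violates (1) a **strict non-minimax point**.

### 2.3 The weak Minty condition

Fix $\rho_x,\rho_y\ge0$. The *margin* of a point $z$ against a point $u$ is
$$m_u(z):=\langle F(z),u-z\rangle-\rho_x\|\nabla_xf(z)\|^2-\rho_y\|\nabla_yf(z)\|^2 .$$

**Assumption 2.** There is a stationary point $z^*$ such that $m_{z^*}(z)\le0$ for all $z$.

The case $\rho_x=\rho_y=0$ is the MVI, and $\rho_x=\rho_y=\rho$ is the usual weak MVI. The assumption remains true if either parameter is increased.

A method is given $L,\rho_x,\rho_y$, an initial point $u_0$, a bound $D\ge\|u_0-z^*\|$, and a tolerance $0<\varepsilon\le LD$. We count gradient evaluations, and write
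$$\mathcal N(\varepsilon):=\min\Big\{\frac{L^2D^2}{\varepsilon^2},\ d\log^2\frac{2LD}{\varepsilon}\Big\}.$$

## 3 On the one-sided weak Minty condition

Relaxing the MVI for the maximizing player alone replaces Nash equilibria by minimax points.

**Proposition 3.1.** *Let Assumption 1 hold and let $\rho_x=0$.*

1. *Let $z^*$ be a strict local minimax point, that is, a stationary point with $B\prec0$ and $A-CB^{-1}C^\top\succ0$. Then $m_{z^*}\le0$ near $z^*$ for all sufficiently large $\rho_y$.*
2. *If Assumption 2 holds and $B(z^*)\preceq0$, then $z^*$ is a global minimax point, and a local minimax point with $h(\delta)=O(\delta)$.*

**Example 1.** Let $f(x,y)=p(x)-q(y-Gx)$, where $G$ is a matrix and $p,q\in C^2$ have bounded Hessians. Suppose that $\langle\nabla q(v),v\rangle\ge0$ and $\langle\nabla p(x),x\rangle\ge\alpha\|Gx\|^2$ everywhere, with $\alpha>0$. With $v=y-Gx$,
$$\langle F(z),z\rangle=\langle\nabla p(x),x\rangle+\langle\nabla q(v),v\rangle+2\langle\nabla q(v),Gx\rangle\ge-\alpha^{-1}\|\nabla_yf(z)\|^2 .$$
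So Assumption 2 holds at the origin with $(\rho_x,\rho_y)=(0,1/\alpha)$, and $B\preceq0$ there. The function $q$ may be nonconvex, have plateaus, and be degenerate at $0$.

A large parameter is unavoidable already for $f=\frac\alpha2x^2-\frac12(y-x)^2$ with $0<\alpha<1$. Its only stationary point is a strict local minimax point and is not a Nash equilibrium. Evaluating the margin on the line $\nabla_xf=0$ shows that $\rho_y\ge1/\alpha-1$ is necessary, whatever $\rho_x$ is.

## 4 Extragradient with deep extrapolation

Every point $z$ defines a set $\mathcal H(z)=\{v:m_v(z)\le0\}$ that contains $z^*$. If $m_u(z)>0$, this set is a half-space at distance
$$\Delta_u(z):=m_u(z)/\|F(z)\|$$
from $u$. Projecting onto it is an EG update with extrapolation point $z$ (Solodov and Svaiter, 1999):
$$u_{k+1}=u_k-\frac{m_{u_k}(z_k)}{\|F(z_k)\|^2}\,F(z_k).\tag{2}$$
The difficulty is to find $z_k$. We allow the search to be long, provided that a long search produces a deep cut.

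**Definition 2.** Let $\Gamma\ge1$. A **$\Gamma$-deep rule** takes any $u$ with $F(u)\neq0$ and returns a point $z$ with $m_u(z)>0$ such that, for some $R\ge\|F(u)\|$:

- $\Delta_u(z)\ge R/\Gamma$;
- at most $\Gamma\big(1+\log(R/\|F(u)\|)\big)$ gradients were evaluated.

**Lemma 4.1.** *Under Assumptions 1 and 2, a $\Gamma$-deep rule yields an $\varepsilon$-stationary point within $O(\Gamma^3\mathcal N(\varepsilon))$ gradient evaluations.*

Our rules run gradient descent on an auxiliary nonconvex function. The next lemma requires that function to be bounded below, but its bound does not involve the infimum.

**Lemma 4.2.** *Let $\Psi$ be bounded below and have a $K$-Lipschitz gradient. Let $r>0$ satisfy $\|\nabla\Psi(0)\|\le Kr$, let $0<\delta\le K$, and put $R(a)=\|a\|+r$. Suppose that we can compute $v(a)$ with $\|v(a)-\nabla\Psi(a)\|\le\delta R(a)/4$.*

*Start from any $a_0$ with $\Psi(a_0)\le\Psi(0)$, and repeat $a\leftarrow a-v(a)/K$ until $\|v(a)\|\le3\delta R(a)/4$. The process stops at a point $a$ with*
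$$\Psi(a)\le\Psi(a_0),\qquad\|\nabla\Psi(a)\|\le\delta R(a),$$
*after $O\big((K/\delta)^2\log\frac{3KR(a)}{\delta r}\big)$ steps.*

## 5 Passing the barrier

### 5.1 Timescale separation removes the barrier for one player

**Theorem 5.1.** *Let Assumptions 1 and 2 hold with $\min\{\rho_x,\rho_y\}<1/L$, and suppose that $z^*$ is not a strict non-minimax point. Then a deterministic method finds an $\varepsilon$-stationary point within $\Gamma\mathcal N(\varepsilon)$ gradient evaluations. Here $\Gamma$ is bounded by a polynomial in $L\max\{\rho_x,\rho_y\}$ and $(1-L\min\{\rho_x,\rho_y\})^{-1}$.*

*If $\rho_x<1/L$, the hypothesis on $z^*$ can be weakened to $B(z^*)\preceq0$.*

To explain the rule, let $\rho_x<\eta<1$ and $\sigma>\rho_y$. Any solution of the implicit two-timescale step
$$z=u-\operatorname{diag}(\eta I,\sigma I)F(z)\tag{3}$$
has margin $(\eta-\rho_x)\|\nabla_xf\|^2+(\sigma-\rho_y)\|\nabla_yf\|^2$. For $\sigma>1$, the fixed-point iteration for (3) need not converge, and there may be many solutions. After eliminating $x$, however, the solutions correspond to the critical points of
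$$\Psi_u(a):=\frac{\|a\|^2}{2\sigma}-\min_x\Big\{f(x,u_y+a)+\frac{\|x-u_x\|^2}{2\eta}\Big\}.\tag{4}$$
Any critical point will do. We show that the weak MVI turns the sign of $B$ at the single point $z^*$ into a global lower bound on every $\Psi_u$. Lemma 4.2 then applies.

### 5.2 Both players can pass the barrier

**Theorem 5.2.** *Let Assumptions 1 and 2 hold with $\rho_x=\rho_y=\rho<3/(\sqrt8L)$. Then a deterministic method finds an $\varepsilon$-stationary point within $\Gamma\mathcal N(\varepsilon)$ gradient evaluations, where $\Gamma$ depends only on $\rho L$. For $\rho\le1.05/L$, one may take $\Gamma$ to be an absolute constant.*

No second-order condition on $z^*$ is needed here. Thus, under Assumption 1, the usual weak MVI remains tractable beyond $1/L$, and its complexity does not blow up as $\rho$ approaches $1/L$.

The proof changes variables so that a positive margin becomes the inequality $\|\nabla g(p)\|<\theta\|p\|$, for a $1$-smooth function $g$ and a number $\theta>1/\sqrt2$. We then search for two extrapolation points $w\pm a$ at once, through the nonconvex–strongly-concave problem
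$$\min_a\max_w\ g(w+a)-g(w-a)-2\theta^2\|w\|^2 .$$
At an approximate critical point, one of the two has a large margin. The problem is bounded below because $\nabla g$ is surjective, which follows from a degree argument.

**Remark 5.3.** The degree argument uses the differentiability of $F$ at $z^*$. Surjectivity fails for $f(x)=x|x|/2$, which satisfies the weak MVI with $\rho=L=1$. Theorem 5.2 makes no claim about objectives outside $C^2$, or about operators that are not saddle gradients.

## 6 Intractability beyond the barrier

**Theorem 6.1.** *Let $\min\{\rho_x,\rho_y\}>1/L$ and $\max\{\rho_x,\rho_y\}>5/(3L)$. There is $c>0$, depending only on $\rho_xL$ and $\rho_yL$, with the following property.*

*Let $d\ge3$ and $D>0$, and give the player with the larger parameter $d-1$ variables. Consider any randomized algorithm that makes at most $T$ queries, each returning the value and all derivatives of $f$ at a point. Then there is $f\in C^\infty$ satisfying Assumptions 1 and 2 such that:*

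1. *$z^*$ is the only stationary point, $\|z^*\|=D$, and $A\succ0$, $B\prec0$ at $z^*$;*
2. *the algorithm outputs a $cLD$-stationary point with probability at most $(T+1)e^{-cd}$.*

Here $z^*$ is a strict local minimax point, so it meets the second-order hypothesis of Theorem 5.1. Consequently, whenever the larger parameter exceeds $5/(3L)$, the complexity changes from polynomial to exponential exactly as the smaller one crosses $1/L$.

## 7 Globally finding local minimax points

We return to the one-sided condition. With $A,B,C$ evaluated at $u$, let
$$Q_u(v):=v_x^\top Av_x-v_y^\top Bv_y+\rho_y\|C^\top v_x+Bv_y\|^2 .$$

**Definition 3.** A point $u$ is an **$(\varepsilon,\gamma)$-minimax point** if $\|F(u)\|\le\varepsilon$, $B\preceq\gamma I$, and $Q_u(v)\ge-\gamma\|v\|^2$ for all $v$.

Taking $v_y=-B^\dagger C^\top v_x$ shows that a $(0,0)$-minimax point satisfies (1).

**Theorem 7.1.** *Let Assumptions 1 and 2 hold with $\rho_x=0$ and any $\rho_y\ge1/L$. Suppose that $B(z^*)\preceq0$ and that $\nabla^2f$ is $M$-Lipschitz, with $M>0$ known. There is $\Gamma$, polynomial in $\rho_yL$, such that for $0<\varepsilon\le\min\{LD,L^2/(\Gamma M)\}$ a deterministic method using only gradients has both of the following properties.*

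1. *It finds an $(\varepsilon,\Gamma\sqrt{M\varepsilon})$-minimax point within $\Gamma dL^2D^2/\varepsilon^2$ gradient evaluations.*
2. *If it is kept running, its whole sequence of iterates converges to a point that is both a local and a global minimax point.*

The theorem includes the MVI. It holds from every initial point, and it allows degenerate Hessians, non-isolated solutions, and infinitely many stationary points that are not minimax. Part 2 is asymptotic and comes with no rate.

Discussions, related works and all proofs follow in the appendices.

## A Discussions

The classification is not complete. It leaves open the boundary $L\min\{\rho_x,\rho_y\}=1$ and the square $[1/L,5/(3L)]^2$, apart from the portion covered by Theorem 5.2. For the usual weak MVI, the critical value of $\rho L$ under Assumption 1 lies in $[3/\sqrt8,\,5/3]$, and we do not know it exactly. We have not optimized the factors $\Gamma$, and we do not treat constraints or stochastic gradients.

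## B Related works

**Weak Minty problems.** The admissible range of $\rho L$ grew from $1/8$ (Diakonikolas et al., 2021) to $1/2$ (Pethick et al., 2022), about $0.63$ (Fan et al., 2024), and $1$ (Alacaoglu et al., 2024). Pethick et al. (2025) removed a logarithmic factor and showed that the last range is tight for the relaxed proximal point method. These results cover general Lipschitz operators, whereas ours use the minimax structure. Assumption 2 is a block-diagonal case of the oblique weak MVI of Evens et al. (2023).

**Local minimax points.** Chae et al. (2023) asked for a first-order method that converges only to local minimax points. Kim and Kim (2024) enlarged the set of points that two-timescale methods can find. Hu and Simchi-Levi (2026) obtain convergence to nondegenerate calm local minimax points using gradients, function comparisons and restarts. Theorem 7.1 assumes a global condition instead, allows degenerate points, and uses gradients only. Second-order complexity bounds were known for nonconvex–strongly-concave problems (Luo et al., 2022).

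**Techniques.** Cutting-plane methods with strict cuts were developed for Minty problems by Anagnostides et al. (2025) and Soleymani et al. (2026). Projecting the initial point onto accumulated cuts follows Solodov and Svaiter (2000); see also Ye and He (2015). The function $g$ in Section 5.2 is a multiple of the saddle envelope studied by Grimmer et al. (2023), plus a quadratic. Dong et al. (2026) also reduce game stationarity to minimization, under regularity and compactness assumptions in place of a Minty condition. The gradient-flow estimate in Lemma C.1 is in the style of Karimi et al. (2016). Hiding a solution in a random direction is a classical device (Nemirovski and Yudin, 1983).

## C Proofs for Section 3

**Lemma C.1.** *Let $\psi\in C^2$ have a Lipschitz gradient, with $\nabla\psi(0)=0$ and $\nabla^2\psi(0)\succ0$. Suppose that $\|\nabla\psi(a)\|\ge c\|a\|$ for all $a$, where $c>0$. Then $\psi(a)\ge\psi(0)+\frac c2\|a\|^2$ for all $a$.*

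*Proof.* Let $U$ be the basin of attraction of $0$ for $\dot a=-\nabla\psi(a)$. It is open and contains $0$, because $\nabla^2\psi(0)\succ0$. Along the flow,
$$\tfrac{d}{dt}\big(\psi(a)-\tfrac c2\|a\|^2\big)=-\|\nabla\psi\|^2+c\langle a,\nabla\psi\rangle\le0 .$$
Hence the claimed inequality holds on $U$, and by continuity on $\overline U$.

The set $\overline U$ is invariant, so $\psi$ is bounded below along any trajectory starting in it. For such a trajectory, $c^2\int_0^\infty\|a\|^2dt\le\int_0^\infty\|\nabla\psi\|^2dt<\infty$. It therefore comes arbitrarily close to $0$ and enters $U$. Thus $\overline U=U$, and $U$ is the whole space. ∎

### C.1 Proof of Proposition 3.1

*Part 1.* On the subspace $C^\top v_x+Bv_y=0$, the form $v_x^\top Av_x-v_y^\top Bv_y$ equals $v_x^\top(A-CB^{-1}C^\top)v_x$, so it is positive definite there. By compactness of the unit sphere, $Q_{z^*}$ is positive definite for large $\rho_y$. The claim follows from $m_{z^*}(z^*+v)=-Q_{z^*}(v)+o(\|v\|^2)$.

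*Part 2.* We may assume $\rho_y\ge1$. Put $\sigma=2\rho_y$ and
$$\psi_u(a)=\frac{\|a\|^2}{2\sigma}-f(u_x,u_y+a).$$
Completing the square gives
$$m_u(u_x,u_y+a)=\rho_y\big(\|a/\sigma\|^2-\|\nabla\psi_u(a)\|^2\big).\tag{5}$$
Thus $\|\nabla\psi_{z^*}(a)\|\ge\|a\|/\sigma$. Also $\nabla^2\psi_{z^*}(0)=\sigma^{-1}I-B\succ0$. Lemma C.1 yields $f(x^*,y^*+a)\le f(z^*)$ for all $a$. Since $\|\nabla\psi_u-\nabla\psi_{z^*}\|\le\|u-z^*\|$, it also yields
$$\psi_u(a)-\psi_u(0)\ge\frac{\|a\|^2}{2\sigma}-\|u-z^*\|\,\|a\|.\tag{6}$$

Let $\Phi(x)=\max_a\{f(x,y^*+a)-\|a\|^2/(2\sigma)\}$. By (6), maximizers exist and satisfy $\|a\|\le2\sigma\|x-x^*\|$. In particular, $\Phi$ is locally Lipschitz. At a maximizer $\nabla_yf=a/\sigma$, so Assumption 2 gives
$$\langle\nabla_xf(x,y^*+a),x-x^*\rangle\ge\|a\|^2/(2\sigma)\ge0 .$$
Holding this $a$ fixed shows that $\Phi$ has a nonnegative lower right derivative along every open ray from $x^*$. Hence $\Phi(x)\ge\Phi(x^*)=f(z^*)$, and
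$$\max_{\|y'-y^*\|\le2\sigma\|x-x^*\|}f(x,y')\ge f(z^*)\qquad\text{for all }x.$$
This proves both claims, with $h(\delta)=2\sigma\delta$. ∎

## D Proofs for Section 4

### D.1 Proof of Lemma 4.1

First run (2) while $\|F(u_k)\|>\varepsilon$. Since $z^*\in\mathcal H(z_k)$,
$$\|u_{k+1}-z^*\|^2\le\|u_k-z^*\|^2-R_k^2/\Gamma^2 .$$
So $\sum_kR_k^2\le\Gamma^2D^2$. As $R_k>\varepsilon$, iteration $k$ costs at most $1+\Gamma(1+\log(R_k/\varepsilon))\le2\Gamma R_k^2/\varepsilon^2$. The total is at most $1+2\Gamma^3D^2/\varepsilon^2$.

Alternatively, let $P_0$ be the ball of radius $2D$ about $u_0$. Let $u_k$ be the centroid of $P_k$, let $z_k$ be the output of the rule at $u_k$, and set
$$P_{k+1}=P_k\cap\{v:\langle F(z_k),v-u_k\rangle\le0\}.$$
While $\|F(u_k)\|>\varepsilon$,
$$\langle F(z_k),z^*-u_k\rangle=m_{z^*}(z_k)-m_{u_k}(z_k)\le-(R_k/\Gamma)\|F(z_k)\| .$$
Thus every $P_k$ contains the ball of radius $\varepsilon/\Gamma$ about $z^*$, and $R_k\le3\Gamma D$.

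A half-space bounded by a hyperplane through the centroid contains at most a fraction $1-1/e$ of a convex body (Grünbaum, 1960). So there are $O(d\log(3\Gamma D/\varepsilon))$ iterations, each costing $O(\Gamma\log(3\Gamma D/\varepsilon))$. Use the better of the two methods. ∎

### D.2 Proof of Lemma 4.2

At a step that does not stop, $\|v-\nabla\Psi\|\le\|v\|/3$. The descent inequality shows that $\Psi$ decreases by at least
$$\frac{\|v\|^2}{6K}\ge\frac{\delta^2R(a)^2}{11K}.$$
Since $R\ge r$ and $\Psi$ is bounded below, the process stops, say at $a_n$.

Let $E_j=\Psi(0)-\Psi(a_j)\ge0$. Smoothness gives $E_j\le Kr\|a_j\|+\frac K2\|a_j\|^2\le\frac K2R(a_j)^2$. If $n\ge1$, then
$$E_1\ge\frac{\delta^2r^2}{11K},\qquad E_{j+1}\ge\Big(1+\frac{2\delta^2}{11K^2}\Big)E_j\quad(j<n).$$
Comparing with $E_n\le\frac K2R(a_n)^2$ gives the bound on $n$. ∎

### D.3 Inexact extrapolation points

Suppose that $R\ge\|F(u)\|$ and that $z,z'$ lie within distance $bR$ of $u$. Then $\|F\|\le(1+b)R$ at both points, and
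$$|m_u(z)-m_u(z')|\le2(1+b)(1+\rho_x+\rho_y)\,R\,\|z-z'\|.\tag{7}$$
So if $m_u(z)\ge cR^2$, it suffices to compute $z$ to within a small constant multiple of $R$. The computed point $z'$ then has $\Delta_u(z')\ge cR/(2+2b)$.

## E Proofs for Section 5

Throughout, $r=\|F(u)\|>0$ and $R=\|a\|+r$. By Lemma 4.1, it suffices to construct deep rules.

### E.1 Proof of Theorem 5.1

**The case $\rho_x<1$.** We may assume $\rho_y\ge1$. Put
$$\eta=\frac{1+\rho_x}2,\qquad\beta=1-\eta=\eta-\rho_x,\qquad\sigma=2\rho_y .$$
The minimization in (4) is strongly convex. Its minimizer, paired with $u_y+a$, is the fixed point $z_u(a)$ of the $\eta$-contraction $z\mapsto u+(-\eta\nabla_xf(z),a)$. Consequently
$$\|z_u(a)-u\|\le\frac R\beta,\qquad\|z_u(a)-z_{u'}(a')\|\le\frac{\|u-u'\|+\|a-a'\|}{\beta}.\tag{8}$$
By the envelope theorem,
$$\nabla\Psi_u(a)=a/\sigma-\nabla_yf(z_u(a)).$$
This gradient is $K$-Lipschitz with $K=2/\beta$, and $\|\nabla\Psi_u(0)\|\le Kr$. It is $C^1$ by the implicit function theorem. At $z=z_u(a)$, completing the square gives
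$$m_u(z)=\beta\|\nabla_xf(z)\|^2+\rho_y\big(\|a/\sigma\|^2-\|\nabla\Psi_u(a)\|^2\big).\tag{9}$$

*Step 1: $\Psi_u$ is bounded below.* Take first $u=z^*$. Then $\nabla\Psi_{z^*}(0)=0$, and (9) gives $\|\nabla\Psi_{z^*}(a)\|\ge\|a\|/\sigma$. Moreover,
$$\nabla^2\Psi_{z^*}(0)=\sigma^{-1}I-B+C^\top(\eta^{-1}I+A)^{-1}C\succ0.\tag{10}$$
This is the only use of $B\preceq0$. By Lemma C.1, $\Psi_{z^*}$ grows at least quadratically. For any other $u$, (8) shows that $\nabla\Psi_u-\nabla\Psi_{z^*}$ is bounded. Hence $\Psi_u-\Psi_{z^*}$ grows at most linearly, and $\Psi_u$ is bounded below.

*Step 2: approximate critical points have a large margin.* Apply Lemma 4.2 with $a_0=0$ and $\delta=\beta/(10\sigma)$. Let $a$ be its output and $z=z_u(a)$. From $r\le\|F(z)\|+\|z-u\|$ and $\sigma\ge2$,
$$R\le2\|\nabla_xf(z)\|+\tfrac52\|a\|+\delta R .$$
As $\delta\le\frac12$, this gives $R^2\le41(\|\nabla_xf(z)\|^2+\|a\|^2)$. Since $\min\{\beta,1/(2\sigma)\}\ge\beta/\sigma$, (9) yields
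$$m_u(z)\ge\Big(\frac{\beta}{41\sigma}-\frac{\sigma\delta^2}2\Big)R^2\ge\frac{\beta R^2}{50\sigma}.$$

*Step 3: cost.* Iterating the contraction from $u$ computes $z_u(a)$ to within $\xi R$ using $O(\beta^{-1}\log\frac1{\beta\xi})$ evaluations, for any $0<\xi<1$. An inverse polynomial $\xi$ in $\sigma$ and $1/\beta$ suffices both for Lemma 4.2 and for (7). We obtain a $\Gamma$-deep rule with $\Gamma$ polynomial in $\sigma$ and $1/\beta$.

**The case $\rho_y<1$.** We may assume $\rho_x\ge1$. Exchange the players and replace $f$ by $-f$, which preserves $F$ up to the order of its blocks. Now $\eta=(1+\rho_y)/2$ and $\sigma=2\rho_x$. Only the analogue of (10) needs proof. In the original notation, it reads
$$\sigma^{-1}I+S_\eta\succ0,\qquad S_\tau:=A+C(\tau^{-1}I-B)^{-1}C^\top .$$
Since $B\preceq0$, the matrix $S_\tau$ is defined and continuous for all $\tau\ge\eta$.

Given $v_x$, let $v_y=(\tau^{-1}I-B)^{-1}C^\top v_x$. Then $DF(z^*)v=(S_\tau v_x,-v_y/\tau)$. Expanding $m_{z^*}(z^*+tv)\le0$ to second order gives
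$$v_x^\top S_\tau v_x+\rho_x\|S_\tau v_x\|^2\ge(\tau-\rho_y)\|v_y/\tau\|^2\ge0 .$$
So $-1/\sigma$ is never an eigenvalue of $S_\tau$.

If the claim failed, continuity would give unit vectors $e_\tau$ with $e_\tau^\top S_\tau e_\tau<-1/\sigma$ for all $\tau\ge\eta$. Let $\Pi$ be the orthogonal projection onto $\ker B$. As $\tau\to\infty$,
$$(\tau^{-1}I-B)^{-1}=\tau\Pi-B^\dagger+o(1).$$
A limit point $e$ of $e_\tau$ therefore satisfies $\Pi C^\top e=0$ and $e^\top(A-CB^\dagger C^\top)e\le-1/\sigma$. This contradicts (1). ∎

### E.2 Proof of Theorem 5.2

Increasing $\rho$ if necessary, assume $1.05\le\rho<3/\sqrt8$. Then $\rho=(1+\theta^2)/(2\theta)$ for a unique $\theta\in(1/\sqrt2,1)$. Put $\mu=2\theta^2\in(1,2)$. All implied constants depend only on $\theta$.

*Step 1: a change of variables.* For $p\in\mathbb R^d$, let $z=z_u(p)$ be the fixed point of the contraction $z\mapsto u+p-\theta F(z)$. Define
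$$N_u(p):=J\big(F(z)+\theta(z-u)\big)=\theta Jp+(1-\theta^2)\nabla f(z).$$
This map is $C^1$. With $S=\nabla^2f(z)$, its Jacobian is $\theta J+(1-\theta^2)S(I+\theta JS)^{-1}$. This is symmetric, because $S(I+\theta JS)^{-1}=(I+\theta SJ)^{-1}S$. Hence $N_u=\nabla g_u$ for a function $g_u$.

Using $p=z-u+\theta F(z)$ and expanding the squares, we get
$$\|p-p'\|^2-\|N_u(p)-N_u(p')\|^2=(1-\theta^2)\big(\|z-z'\|^2-\|F(z)-F(z')\|^2\big)\ge0,$$
so $N_u$ is $1$-Lipschitz. In the same way,
$$\theta^2\|p\|^2-\|N_u(p)\|^2=2\theta(1-\theta^2)\,m_u(z_u(p)).\tag{11}$$

*Step 2: $N_{z^*}$ is surjective.* We have $N_{z^*}(0)=0$, and (11) gives $\|N_{z^*}(p)\|\ge\theta\|p\|$. Thus $0$ is the only zero of $N_{z^*}$, and $DN_{z^*}(0)$ is invertible. The Brouwer degree at $0$ is therefore $\pm1$ on every ball about the origin.

Fix $a\in\mathbb R^d$. On a sphere of radius greater than $\|a\|/\theta$, the homotopy $N_{z^*}-ta$, $t\in[0,1]$, does not vanish. So there is $p_0$ with
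$$N_{z^*}(p_0)=a,\qquad\|p_0\|\le\|a\|/\theta.\tag{12}$$

*Step 3: the auxiliary function.* Let
$$\Psi_u(a):=\max_w\big\{g_u(w+a)-g_u(w-a)-\mu\|w\|^2\big\}.$$
The objective is strongly concave in $w$, since $\mu>1$. Its maximizer $w$ satisfies
$$w=\frac{N_u(w+a)-N_u(w-a)}{2\mu},\qquad\nabla\Psi_u(a)=N_u(w+a)+N_u(w-a).\tag{13}$$
The first equation is a $(1/\mu)$-contraction in $w$. It gives $\|w\|\le\|a\|/\mu$, and shows that $w$ is $(\mu-1)^{-1}$-Lipschitz in $a$. Hence $\nabla\Psi_u$ is $K$-Lipschitz with $K=2\mu/(\mu-1)>4$.

At $a=0$ we have $w=0$ and $\nabla\Psi_u(0)=2(1-\theta^2)\nabla f(z_u(0))$. Since $r/(1+\theta)\le\|F(z_u(0))\|\le r/(1-\theta)$,
$$2(1-\theta)r\le\|\nabla\Psi_u(0)\|\le Kr.\tag{14}$$

*Step 4: $\Psi_u$ is bounded below.* Take first $u=z^*$, and let $p_0$ be as in (12). The quadratic lower and upper bounds for $g_{z^*}$ at $p_0$ give
$$g_{z^*}(w+a)-g_{z^*}(w-a)\ge2\|a\|^2-\|w-p_0\|^2-\|a\|^2 .$$
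Choosing $w=p_0/2$, we obtain
$$\Psi_{z^*}(a)\ge\|a\|^2-\frac{1+\mu}4\|p_0\|^2\ge\frac{2\theta^2-1}{4\theta^2}\|a\|^2 .$$

For general $u$, we have $N_u(p)=N_{z^*}(p+u-z^*)-\theta J(u-z^*)$. So $N_u-N_{z^*}$ is bounded. By (13), the two maximizers differ by a bounded amount, and $\nabla\Psi_u-\nabla\Psi_{z^*}$ is bounded too. Hence $\Psi_u$ is bounded below.

*Step 5: one of two points has a large margin.* Apply Lemma 4.2 with $a_0=0$ and a small constant $\delta\le1-\theta$. Let $a$ be its output, and put $e=\nabla\Psi_u(a)$, so that $\|e\|\le\delta R$. By (14), $2(1-\theta)r\le\delta R+K\|a\|$. Therefore
$$R\le\Big(1+\frac{K+1}{1-\theta}\Big)\|a\|.\tag{15}$$
Let $z_\pm=z_u(w\pm a)$. By (13), $N_u(w\pm a)=e/2\pm\mu w$. Summing (11) over both signs and using $\|w\|\le\|a\|/\mu$,
$$
\begin{aligned}
2\theta(1-\theta^2)\big(m_u(z_+)+m_u(z_-)\big)
&=2\theta^2\|a\|^2-2(\mu^2-\theta^2)\|w\|^2-\tfrac12\|e\|^2\\
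&\ge2\Big(\theta-\frac1{2\theta}\Big)^2\|a\|^2-\tfrac12\delta^2R^2 .
\end{aligned}
$$
By (15), for small enough $\delta$ one of $z_\pm$ has margin $\Omega(R^2)$.

*Step 6: cost.* We have $\|z_u(p)-u\|\le(\|p\|+r)/(1-\theta)$. So for $\|p\|=O(R)$ and any fixed $\xi>0$, a bounded number of contraction steps computes $z_u(p)$ and $N_u(p)$ to within $\xi R$.

Iterate the first equation of (13) from $w=0$ using these approximations. The iterates have norm $O(R)$, and after $n$ steps the error is at most $\mu^{-n}\|a\|+O(\xi R)$. Thus $O(1)$ evaluations give $\nabla\Psi_u(a)$ and $z_\pm$ to within any fixed multiple of $R$. Return the computed point with the larger margin. By (7) and Lemma 4.2, this is an $O(1)$-deep rule. ∎

## F Proof for Section 6

After exchanging the players if necessary, assume $\rho_x>5/3$ and $\rho_y>1$. It suffices to construct, for every $\xi\in(0,\frac14]$, instances with a $(1+4\xi)$-Lipschitz gradient and $\|z^*\|=5$. Indeed, for small $\xi$ we can use the parameters $\rho_x/(1+4\xi)$ and $\rho_y/(1+4\xi)$, divide the objective by $1+4\xi$, and rescale.

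For an objective $h$, let $W_h(z)$ denote the negative of its margin against $z^*$:
$$W_h(z)=\langle J\nabla h(z),z-z^*\rangle+\rho_x\|\nabla_xh(z)\|^2+\rho_y\|\nabla_yh(z)\|^2 .$$
At points where $\nabla h$ and $\nabla\tilde h$ are both $O(\|z-z^*\|)$,
$$|W_h(z)-W_{\tilde h}(z)|=O\big(\|z-z^*\|\,\|\nabla h(z)-\nabla\tilde h(z)\|\big).\tag{16}$$
Below, $c>0$ may change from line to line, and no constant depends on $d$. All functions have locally Lipschitz gradients, so an almost-everywhere bound on the Hessian is a Lipschitz bound. In Steps 1–3, $x=(t,s)\in\mathbb R^2$, $y\in\mathbb R$ and $z^*=0$.

*Step 1: a path of homogeneous functions.* For $\lambda\in[0,1]$, put $k=\frac{3+2\lambda}5$ and $k'=\frac35+\lambda$. Define $\beta\in[\pi/3,\pi/2]$ by
$$kk'\cos^2\beta=(k-\tfrac35)(k'-\tfrac35).$$
Thus $\beta=\pi/2$ at $\lambda=0$, and $\beta=\pi/3$ at $\lambda=1$. Consider
$$p(\varphi)=-k\sin^2\varphi,\qquad q(\varphi)=-\tfrac35+k'\sin^2(\beta-\varphi).$$
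The function $q-p+\frac35$ is a quadratic form on the unit circle, with trace $k+k'$ and determinant $kk'\sin^2\beta$. By the choice of $\beta$, its smaller eigenvalue is $\frac35$. Hence $\min(q-p)=0$.

For $\lambda>0$, the derivative of the sinusoid $q-p$ is negative at $0$ and positive at $\beta$. So $p$ and $q$ are tangent at some $\varphi_\lambda\in(0,\beta)$. For $\lambda=0$ they coincide. Define $\gamma_\lambda$ on $[0,2\pi]$ as follows.

- It equals $p$ on $[0,\varphi_\lambda]$ and $q$ on $[\varphi_\lambda,\beta]$.
- It is extended to $[0,3\beta]$ by even reflection at $\beta$ and then at $2\beta$.
- It equals $-\frac35\cos^2(\varphi-3\beta)$ on $[3\beta,3\beta+\frac\pi2]$, and $0$ on the rest.

This is a periodic $C^1$ function, and it depends continuously on $\lambda$ in the $C^1$ norm. Let
$$g_\lambda(t,s)=\tfrac12(t^2+s^2)\gamma_\lambda(\varphi),$$
where $\varphi$ is the polar angle of $(t,s)$. Then $g_\lambda$ is $C^1$ and piecewise quadratic, with Hessian eigenvalues in $[-1,-\frac35]\cup[0,1]$. Moreover,
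$$g_0=-\tfrac3{10}s^2,\qquad g_1=-\tfrac3{10}\min\{t,0\}^2\ \text{ on }\{s\le0\}.$$

Fix a small $\nu\in(0,\xi]$ with $\frac35-\nu>1/\rho_x$, and set
$$h_\lambda=g_\lambda+\tfrac\nu2(t^2+s^2)+\tfrac12y^2 .$$
On each piece, every eigenvalue $e$ of $\nabla^2_{xx}h_\lambda$ satisfies $e+\rho_xe^2>0$. The variable $y$ contributes $(\rho_y-1)y^2$ to $W$. So $W_{h_\lambda}>0$ away from the origin.

We extend the path at its initial end. First move the coefficients of $h_0$ linearly to those of $\frac12(t^2-s^2+y^2)$, which preserves the eigenvalue condition. Then rotate the $(s,y)$-plane through a right angle, arriving at
$$h_*=\tfrac12(t^2+s^2-y^2).$$
During the rotation $\|\nabla h(z)\|=\|z\|$, so $W_h(z)\ge(\min\{\rho_x,\rho_y\}-1)\|z\|^2$.

We now have a path from $h_*$ to $h_1$ of positively $2$-homogeneous functions with $(1+\xi)$-Lipschitz gradients. By compactness, $W\ge c\|z\|^2$ along the whole path.

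*Step 2: following the path across scales.* Choose finitely many points of the path, with consecutive ones close in $C^1$ on the unit sphere. Join consecutive functions $h,\tilde h$ on successive disjoint annuli by
$$h+\chi(\log\|z\|)\,(\tilde h-h),$$
where $\chi$ increases smoothly from $0$ to $1$ and has very small first and second derivatives.

The Hessian of this function is a convex combination of the two Hessians, plus $O(|\chi'|+|\chi''|)$. Its gradient differs from $\nabla h$ by an arbitrarily small multiple of $\|z\|$. Using (16) and rescaling, we get a function $P_1$ with a $(1+2\xi)$-Lipschitz gradient and $W_{P_1}\ge c\|z\|^2$. It equals $h_*$ near $0$, and equals $h_1$ for $\|z\|\ge\frac12$.

*Step 3: flattening a half-space.* On $\{s\le-\frac12\}$,
$$P_1=\phi_0(t)+\tfrac\nu2s^2+\tfrac12y^2,\qquad\phi_0(t)=\tfrac\nu2t^2-\tfrac3{10}\min\{t,0\}^2 .$$
For a small $\alpha>0$, let $\phi=\phi_0+\alpha\arctan$. Since $\rho_x(\frac35-\nu)>1$, both $\phi'(t)$ and $t+\rho_x\phi'(t)$ are at least $c(1+|t|)$. Hence, for some $c_0>0$,
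$$\phi'(t)\big(t+\rho_x\phi'(t)\big)+(\rho_y-1)y^2\ge c_0(1+t^2+y^2).\tag{17}$$

Fix three smooth functions of $s$:

- $\chi_0$ equals $0$ for $s\ge-1$ and $1$ for $s\le-2$.
- $b$ equals $s^2/2$ for $s\ge-2$, is nonincreasing for $s\le0$, and is constant for $s\le-3$.
- $b_1$ equals $0$ for $s\ge-3$ and $(s+5)^2/2$ for $s\le-4$.

We may assume that $\nu$ was chosen with $\nu\sup|b''|\le1$. On $\{s\le-1\}$, replace $P_1$ by
$$\phi_0(t)+\alpha\chi_0(s)\arctan t+\nu b(s)+\tau b_1(s)+\tfrac12y^2 .$$
Subtract the constant $\nu b(-3)$ everywhere, and call the result $P$. Take $\alpha$ small, and then $0<\tau\le c_0/10$ small. The gradient of $P$ is then $(1+3\xi)$-Lipschitz.

On $\{-2\le s\le-1\}$ the gradient has changed by $O(\alpha)$, so (16) preserves $W\ge c\|z\|^2$. On $\{-4\le s\le-2\}$ we use (17). There the term $\nu b$ contributes a nonnegative amount to $W$, and the term $\tau b_1$ contributes $O(\tau)$. Therefore
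$$W_P\ge c\|z\|^2\ \text{ on }\{s\ge-4\},\qquad P=\phi(t)+\tfrac\tau2(s+5)^2+\tfrac12y^2\ \text{ on }\{s\le-4\}.\tag{18}$$

*Step 4: hiding the direction of $s$.* Now let $x=(t,w)\in\mathbb R\times\mathbb R^{d-2}$. For a unit vector $\omega\in\mathbb R^{d-2}$, put $\ell=\langle w,\omega\rangle$ and $z^*=(0,5\omega,0)$. Define
$$f_0=\phi(t)+\tfrac\tau2\|w\|^2+\tfrac12y^2,\qquad E=P(t,\ell-5,y)-\phi(t)-\tfrac\tau2\ell^2-\tfrac12y^2 .$$
The function $f_0$ does not depend on $\omega$. The function $E$ vanishes for $\ell\le1$ and has a $4$-Lipschitz gradient. So $|E|\le2\ell^2$ and $\|\nabla E\|\le4\ell$ for $\ell\ge1$.

Let $\Lambda\ge10$ be large. Let $\chi_1$ decrease smoothly from $1$ on $(-\infty,\log\Lambda]$ to $0$ on $[\log\Lambda',\infty)$, with $|\chi_1'|,|\chi_1''|\le\zeta\le1$. Taking $\Lambda'$ large makes $\zeta$ as small as we wish. Set $f_\omega=f_0$ for $\ell\le0$, and
$$f_\omega=f_0+\chi_1\big(\log(\|w\|/\ell)\big)\,E\qquad\text{for }\ell>0 .$$
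The cutoff has gradient $O(\zeta/\ell)$ and Hessian $O(\zeta/\ell^2)$. So, up to $O(\zeta)$, the Hessian of $f_\omega$ is a convex combination of the Hessians of $f_0$ and of
$$f_0+E=P(t,\ell-5,y)+\tfrac\tau2\|w-\ell\omega\|^2 .$$
For small $\zeta$, the gradient of $f_\omega$ is thus $(1+4\xi)$-Lipschitz.

We claim that
$$W_{f_\omega}(z)\ge c\|z-z^*\|^2\qquad\text{for all }z.\tag{19}$$
By (17), $W_{f_0}\ge c_0(1+t^2+y^2)+\tau\|w\|^2-5\tau\ell$. There are three regions.

- If $\ell\le1$, then $\nabla f_\omega=\nabla f_0$, and (19) follows from $5\tau\le c_0/2$.
- If $\ell\ge1$ and $\|w\|\le\Lambda\ell$, then $\nabla f_\omega=\nabla(f_0+E)$, and (19) follows from (18).
- If $\ell\ge1$ and $\|w\|\ge\Lambda\ell$, then $5\ell\le\|w\|^2/2$. So $W_{f_0}\ge c\|z-z^*\|^2$, with $c$ independent of $\Lambda$. Also $\|\nabla f_\omega-\nabla f_0\|=O(\ell)=O(\|z-z^*\|/\Lambda)$. For large $\Lambda$, (16) gives (19).

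On a ball about $z^*$ of a fixed radius $r_0$, the function $f_\omega$ is quadratic, with $\nabla f_\omega(z^*)=0$, $A\succ0$ and $B\prec0$.

*Step 5: smoothing.* Convolve $f_\omega$ and $f_0$ with the same smooth radial probability density, supported in a ball of small radius $r_1\le\min\{r_0/2,1/4\}$. We keep their names.

The Lipschitz bound is preserved. The gradient of $f_\omega$ is unchanged within distance $r_0/2$ of $z^*$, and changes by at most $2r_1$ elsewhere. By (16), inequality (19) persists for small $r_1$. This gives Assumption 2.

Since $W_{f_\omega}(z)=O(\|\nabla f_\omega(z)\|\,\|z-z^*\|)$, it also gives $\|\nabla f_\omega(z)\|\ge c\|z-z^*\|$. In particular, $z^*$ is the only stationary point.

*Step 6: counting queries.* The difference $f_\omega-f_0$ is supported in the closed set
$$Z_\omega=\{\ell\ge\tfrac12,\ \ell\ge\|w\|/(2\Lambda')\}.$$
This set contains the unit ball about $z^*$. So it contains every $c$-stationary point of $f_\omega$, for a small constant $c$.

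Let $\omega$ be uniform on the sphere. For a fixed unit vector $e\in\mathbb R^n$ and $0\le\delta<1$, the cap $\{\langle e,\omega\rangle\ge\delta\}$ has measure at most $e^{-n\delta^2/2}$ (Ball, 1997). So a fixed point lies in $Z_\omega$ with probability at most $e^{-(d-2)/(8\Lambda'^2)}\le e^{-cd}$.

Fix the algorithm's randomness and run it on $f_0$. With probability at least $1-(T+1)e^{-cd}$ over $\omega$, neither its queries nor its output lie in $Z_\omega$. On that event it behaves identically on $f_\omega$, and fails. Averaging over its randomness gives an $\omega$ with the required property. ∎

## G Proof for Section 7

Write $\rho=\rho_y\ge1$ and $\sigma=2\rho$. Assume $\sqrt{M\varepsilon}\le1/(10\sigma)$, which the hypothesis on $\varepsilon$ ensures.

**Lemma G.1.** *There is $\Gamma$, polynomial in $\rho$, such that for any $u$ we can do one of the following:*

- *certify, with $d+1$ evaluations, that $u$ is an $(\varepsilon,64\rho\sqrt{M\varepsilon})$-minimax point;*
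- *find $z$ with $\Delta_u(z)\ge R/\Gamma$ for some $R\ge\varepsilon$, with at most $d+\Gamma(1+\log(R/\varepsilon))$ evaluations.*

*Proof.* If $\|F(u)\|>\varepsilon$, use the rule of Appendix E.1. Otherwise put $t=\sqrt{\varepsilon/M}$ and $\gamma_0=8\rho\sqrt{M\varepsilon}$. Note that $\varepsilon/t=Mt\le1/(10\sigma)$.

Since the Hessian is $M$-Lipschitz, $d$ gradient differences determine $\nabla^2f(u)$ to any prescribed accuracy. We can therefore reach one of the following three outcomes.

*(a) We have a unit vector $v$ with $Q_u(v)\le-\gamma_0$.* Let $z=u+tv$. Then $F(z)=t\,DF(u)v+e$ with $\|e\|\le\frac32\varepsilon\le t$. Therefore
$$m_u(z)\ge-t^2Q_u(v)-(1+3\rho)t\|e\|\ge8\rho t\varepsilon-6\rho t\varepsilon\ge2t\varepsilon .$$
As $\|F(z)\|\le2t$, we get $\Delta_u(z)\ge\varepsilon$.

*(b) We have a unit vector $v$ with $v^\top Bv\ge5/(4\sigma)$.* Choose its sign so that $\langle\nabla_yf(u),v\rangle\ge0$. For the function $\psi_u$ of Appendix C.1,
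$$\psi_u(tv)-\psi_u(0)\le-\frac{t^2}{8\sigma}+\frac{Mt^3}6\le-\frac{t^2}{10\sigma}\le-2\varepsilon^2 .$$
By (6), $\psi_u$ is bounded below. Apply Lemma 4.2 with $K=2$, $r=\varepsilon$, $\delta=1/(4\sigma)$ and $a_0=tv$. Its output $a$ satisfies
$$2\varepsilon^2\le\psi_u(0)-\psi_u(a)\le\varepsilon\|a\|+\tfrac12\|a\|^2 .$$
So $\|a\|\ge\varepsilon$. Hence $R=\|a\|+\varepsilon\le2\|a\|$ and $\|\nabla\psi_u(a)\|\le\|a\|/(2\sigma)$. By (5), the point $z=(u_x,u_y+a)$ has margin at least $3\|a\|^2/(8\sigma)$. Since $\|F(z)\|\le R$, we get $\Delta_u(z)\ge3R/(32\sigma)$.

*(c) We have certified that $Q_u(v)\ge-2\gamma_0\|v\|^2$ for all $v$, and that $B\preceq\frac3{4\rho}I$.* Let $b>0$ be an eigenvalue of $B$. Evaluating $Q_u$ at $(0,v_y)$, with $v_y$ a corresponding unit eigenvector, gives $b(1-\rho b)\le2\gamma_0$. Since $1-\rho b\ge\frac14$, we get $b\le8\gamma_0$. So $u$ is an $(\varepsilon,8\gamma_0)$-minimax point. ∎

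### G.1 Proof of Theorem 7.1

Fix a dense sequence $(q_k)$ in $\mathbb R^d$. Start with $P_0=\mathbb R^d$ and tolerance $\varepsilon$. Iteration $k$ proceeds as follows.

1. Let $u_k$ be the projection of $u_0$ onto $P_k$.
2. Apply Lemma G.1 at $u_k$ with the current tolerance.
3. If $u_k$ is certified, halve the tolerance and set $P_{k+1}=P_k\cap\mathcal H(q_k)$.
4. Otherwise set $P_{k+1}=P_k\cap\mathcal H(q_k)\cap\mathcal H(z_k)$, where $z_k$ is the point found.

The sets $P_k$ are nested, closed and convex, and they contain $z^*$. Hence $\|u_k-u_0\|$ is nondecreasing and at most $D$. For $l>k$, the projection inequality gives
$$\|u_l-u_k\|^2\le\|u_l-u_0\|^2-\|u_k-u_0\|^2 .$$
So $(u_k)$ converges to some $\bar u\in\bigcap_kP_k$, and $\sum_k\|u_{k+1}-u_k\|^2\le D^2$.

*Part 1.* At an uncertified iteration, $\|u_{k+1}-u_k\|\ge R_k/\Gamma$. Before the first certificate we have $R_k\ge\varepsilon$, and iteration $k$ costs $O((d+\Gamma)R_k^2/\varepsilon^2)$. The first certificate therefore appears within $O(d\,\Gamma^3D^2/\varepsilon^2)$ evaluations.

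*Part 2.* The same argument shows that each tolerance is used only finitely often. So infinitely many iterates are certified, with tolerances tending to zero. By continuity, $F(\bar u)=0$ and $B(\bar u)\preceq0$.

Moreover, $m_{\bar u}(q_k)\le0$ for all $k$. By density, $m_{\bar u}(z)\le0$ for all $z$. Thus $\bar u$ itself satisfies Assumption 2 with $\rho_x=0$. By Proposition 3.1, it is a local and a global minimax point. ∎
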